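\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Can}{\mathrm{Can}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Negative $K$-theory of noncommutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Jonathan Rosenberg's conjectures on the algebraic $K$-theory of $C^*$-algebras beyond the commutative case. We prove them in all degrees for every $C^*$-algebra whose irreducible representations have bounded dimension: such an algebra is $K$-regular, its negative $K$-theory is homotopy invariant, and its $K$-theory with finite coefficients is topological in positive degrees. For algebras of unbounded rank we reach degree $-2$. We show that $K_{-2}$ of any von Neumann algebra $M$ vanishes, and that finitely generated projective modules over $M[x,y]$ and over $M[\Z^2]$ are stably extended from $M$. We also show that if $A$ is simple, unital, finite, exact and $\cZ$-stable, then the image of $K_{-2}(A)$ in topological $K$-theory is the group of infinitesimal elements of $K_0(A)$.
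\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{sec:intro}
\numberwithin{equation}{section}

Let $A$ be a complex $C^*$-algebra. Forgetting the topology, one can form the nonconnective algebraic $K$-theory of $A$. The following three expectations about it go back to the work of Jonathan Rosenberg \cite{rosop,roshan}.
\begin{itemize}
\item[(H)] The map $K_q(A)\to K_q(C([0,1],A))$ is bijective for $q\le 0$.
\item[(R)] The map $K_q(A)\to K_q(A[t_1,\dots,t_p])$ is bijective for $q\in\Z$ and $p\ge1$; that is, $A$ is \emph{$K$-regular}.
\item[(F)] The map $K_q(A;\Z/m)\to K_q^{\topo}(A;\Z/m)$ is bijective for $q,m\ge 1$.
\end{itemize}
All three are known at two opposite extremes. For stable algebras they follow from work of Max Karoubi, Nigel Higson, Andrei Suslin and Mariusz Wodzicki; see \cite{sw,roshan}. Guillermo Corti\~nas and N.~Christopher Phillips \cite{cp} treated properly infinite algebras in the same spirit. For commutative algebras, (F) is due to Thomas Fischer \cite{fischer} and Andrei Prasolov \cite{prasolov}. Guillermo Corti\~nas and Andreas Thom \cite{ct} proved (H) and (R), building on work of Rosenberg and of Eric Friedlander and Mark Walker \cite{fw}. Ko Aoki \cite{aoki1} extended these two results to real and nonarchimedean coefficients. He also proved (H) in degree $-1$ for every Banach ring \cite{aoki2}.

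This paper concerns algebras which lie between the two extremes. Recall that $A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded; equivalently, if $A$ satisfies a polynomial identity. We prove the following (see \ref{thm:kreg}, \ref{thm:fin} and \ref{thm:htpy}).

\begin{theorem}\label{thm:introsub}
Every subhomogeneous $C^*$-algebra $A$ satisfies {\rm (H)}, {\rm (R)} and {\rm (F)}. Moreover $A\otimes_\C\cO(V)$ is $K$-regular for every smooth affine variety $V$ over $\C$.
\end{theorem}

No countability or dimension hypothesis is made on the spectrum. In the commutative case the theorem reduces to results of \cite{ct,fischer,prasolov}, which our proof uses. Together with a theorem of Leonel Robert, it gives the following (see \ref{cor:typeI}).

\begin{corollary}\label{cor:introtypeI}
Let $A$ be a separable $C^*$-algebra of type {\rm I} and of finite nuclear dimension. Assume that its finite dimensional irreducible representations have bounded dimension. Then $A$ satisfies {\rm (H)}, {\rm (R)} and {\rm (F)}.
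\end{corollary}

Our other results allow unbounded rank, but are confined to degrees $\ge-2$. The next one is a stable form of Serre's problem in two variables, with an arbitrary von Neumann algebra in place of the ground field (see \ref{thm:vn}).

\begin{theorem}\label{thm:introvn}
Let $M$ be a von Neumann algebra. Then
\[
K_{-1}(M)=K_{-2}(M)=NK_0(M)=NK_{-1}(M)=0.
\]
The maps $K_0(M)\to K_0(M[x,y])\to K_0(M[\Z^2])$ are bijective.
\end{theorem}

By Bott periodicity, the comparison with topological $K$-theory gives a map $c:K_{-2}(A)\to K_0(A)$. For $A=C(X)$ its image consists of the virtual bundles of rank zero, by \cite[Cor.~6.9]{ct}. For a general unital $A$ there are two natural meanings of ``rank zero''. Write $\Inf(A)\subset K_0(A)$ for the subgroup of \emph{infinitesimal} classes, those killed by every tracial state. Write $\Can(A)$ for the set of classes $[P]-[Q]$ such that $P\oplus E\cong Q\oplus E$ for some Hilbert submodule $E$ of some $A^r$. We obtain the following (see \ref{thm:image} and \ref{thm:zstable}).

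\begin{theorem}\label{thm:introimage}
For every unital $C^*$-algebra $A$ we have
\[
\Can(A)\subset c(K_{-2}(A))\subset \Inf(A).
\]
Both inclusions are equalities if $A$ is simple, finite, exact and $\cZ$-stable.
\end{theorem}

Thus $K_{-2}(A)\neq0$ for every infinite dimensional simple unital AF algebra whose dimension group has nonzero infinitesimals, although the negative $K$-groups of finite dimensional $C^*$-algebras vanish.

These results fall short of the general conjectures. We do not prove (H) below degree $-1$, nor (R), nor (F), for arbitrary $C^*$-algebras. Nor do we prove that $c$ is always injective on $K_{-2}$.

\smallskip
Here is an outline of the proofs. A subhomogeneous algebra need not have a finite composition series with subquotients that are matrix algebras over commutative algebras, because the bundles occurring in it may be of infinite type. However, algebraic $K$-theory sees only finitely many elements at a time, and invariant theory shows that a finitely generated subhomogeneous algebra does have such a series (Lemma \ref{lem:series}). This replaces the algebraic approximation of \cite{ct}, and suffices for (R) and (F). It does not suffice for (H), since a path in $A$ need not stay inside a finitely generated subalgebra. So we apply the lemma to subalgebras of $C([0,1],A)$ instead, and prove that each class is locally constant along the interval. The passage from local to global constancy is the one used by Aoki in \cite{aoki2}.

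For Theorem \ref{thm:introvn} we deloop $M$ by dividing $M\bar\otimes B(\ell^2)$ by the algebraic ideal of operators of finite rank over $M$. The use of such a non-closed ideal is again taken from \cite{aoki2}. Our observation is that for a von Neumann algebra the quotient is semihereditary, which gains one degree. The upper bound in Theorem \ref{thm:introimage} follows from this. The lower bound comes from Fredholm operators on Hilbert submodules of $A^r$.

\smallskip
Section \ref{sec:prelim} recalls the results we use. Section \ref{sec:sub} contains the structure lemma and a vanishing criterion, with their applications to (R) and (F). Section \ref{sec:htpy} is devoted to (H). Theorems \ref{thm:introvn} and \ref{thm:introimage} are proved in Sections \ref{sec:vn} and \ref{sec:image}.

\section{Excision, comparison, and the commutative case.}\label{sec:prelim}
\numberwithin{equation}{subsection}

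\subsection{Excision and the comparison map.}

We write $\cK$ for the compact operators on $\ell^2$, and $\otimes_\C$ for the algebraic tensor product. For a ring $R$ we put $NK_q(R)=\coker(K_q(R)\to K_q(R[t]))$.

Algebraic $K$-theory commutes with filtering colimits of rings, and satisfies excision in degrees $\le0$ for all ideals. By \cite{sw}, it satisfies excision in all degrees for $C^*$-algebras. The same is true for $A\otimes_\C R$, with $A$ a $C^*$-algebra and $R$ a unital $\C$-algebra; see \cite[Cor.~9.7]{wod} and the proof of \cite[Thm.~8.1]{ct}. In particular the $K$-theory of these rings is invariant under passage to matrices.

Karoubi's conjecture, proved in \cite{sw}, identifies $K_q(A\otimes\cK)$ with $K_q^{\topo}(A)$ for all $q\in\Z$. Hence the corner embedding $A\to A\otimes\cK$ induces a map of spectra, and natural homomorphisms
\begin{equation}\label{map:c}
c:K_q(A)\to K_q^{\topo}(A)\qquad(q\in\Z).
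\end{equation}
They commute with boundary maps. The map $c$ is bijective for $q=0$ and onto for $q=1$. For $q\ge 1$ it is the usual comparison map. The next lemma is well known.

\begin{lemma}\label{lem:minus1}
If $B$ is a unital $C^*$-algebra, then $c:K_{-1}(B)\to K_{-1}^{\topo}(B)$ is onto.
\end{lemma}
\begin{proof}
Put $S=C_0(0,1)$, and consider the extension $S\to C_0(0,1]\to\C$. Its topological boundary map $K_0(\C)\to K^{\topo}_{-1}(S)$ is bijective. Hence $c:K_{-1}(S)\to K^{\topo}_{-1}(S)$ is onto. Any element of $K^{\topo}_{-1}(B)\cong K^{\topo}_1(B)$ is represented by a unitary $u\in M_r(B)$. It is therefore the image of a generator of $K^{\topo}_{-1}(S)$ under the homomorphism $S\to M_r(B)$ sending $e^{2\pi i t}-1$ to $u-1$. The lemma follows by naturality.
\end{proof}

\subsection{The commutative case.}

We shall use the following three theorems. By split exactness, each of them applies to non-unital algebras as well.

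\begin{theorem}[{\cite[Thm.~1.5]{ct}}]\label{thm:ctreg}
If $A$ is a commutative $C^*$-algebra and $V$ is a smooth affine variety over $\C$, then $A\otimes_\C\cO(V)$ is $K$-regular.
\end{theorem}

\begin{theorem}[{\cite[Cor.~6.9]{ct}, \cite[Thm.~A and \S2]{aoki1}}]\label{thm:ctbu}
Let $X$ be a compact Hausdorff space and $q\le0$. Then $K_q(C(X))$ is naturally isomorphic to the group $ku^{-q}(X)$ of sheaf cohomology with coefficients in connective $K$-theory. In particular, $K_q$ commutes with inductive limits of commutative $C^*$-algebras.
\end{theorem}

\begin{theorem}[\cite{fischer,prasolov}]\label{thm:fp}
Every commutative $C^*$-algebra satisfies {\rm (F)}.
\end{theorem}

\section{Subhomogeneous algebras and a vanishing criterion.}\label{sec:sub}

\subsection{Finitely generated subhomogeneous algebras.}

Closed subalgebras and quotients of a subhomogeneous algebra $A$ are subhomogeneous. So are its unitalization and the algebra $C([0,1],A)$. We call a $C^*$-algebra \emph{elementary} if it is isomorphic to $C_0(W,M_j)$ for some locally compact Hausdorff space $W$ and some $j\ge1$.

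\begin{lemma}\label{lem:series}
Let $D$ be a subhomogeneous algebra which is finitely generated as a $C^*$-algebra. Then $D$ has a finite chain of closed ideals, from $0$ to $D$, whose successive quotients are elementary.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_r$ generate $D$. Write $I_j$ for the intersection of the kernels of the irreducible representations of dimension $\le j$. Then $I_0=D$, and $I_n=0$ for large $n$. It suffices to find a chain for each $H=I_{j-1}/I_j$.

Every irreducible representation of $H$ has dimension $j$. By the theorem of Fell and Tomiyama--Takesaki \cite{fell,tt}, the spectrum $X$ of $H$ is locally compact Hausdorff, and $H$ is the algebra of sections vanishing at infinity of a locally trivial bundle over $X$, with fiber $M_j$ and structure group $PU(j)$. Since $H$ is separable, $X$ is metrizable and $\sigma$-compact.

The algebra $D$ acts on $H$ by multipliers, so each $a_i$ defines a continuous section of the bundle. For $x\in X$, the tuple $(a_1(x),\dots,a_r(x))\in M_j^r$ is well defined up to unitary conjugation. Its orbit determines the irreducible representation of $D$ attached to $x$, and therefore determines $x$. The real polynomials on $M_j^r$ invariant under the compact group $U(j)$ form a finitely generated algebra which separates orbits. Evaluating a finite set of generators, we obtain a continuous injection $X\to\mathbb R^N$. Hence each compact subset of $X$ has covering dimension $\le N$. By the countable sum theorem, $\dim X\le N$.

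It follows that a trivializing open cover of $X$ has an open refinement which is the union of $N+1$ families of pairwise disjoint sets. Thus $X=U_0\cup\dots\cup U_N$, where each $U_i$ is open and the bundle is trivial over it. The open sets $U_0\cup\dots\cup U_i$ define a chain of ideals of $H$. Its $i$-th quotient is $C_0(W_i,M_j)$, with $W_i=U_i\setminus(U_0\cup\dots\cup U_{i-1})$.
\end{proof}

\subsection{The vanishing criterion.}

Recall that a functor $F$ from $C^*$-algebras to abelian groups is \emph{half exact} if $F(I)\to F(A)\to F(A/I)$ is exact for every closed ideal $I\subset A$. We call $F$ \emph{finitary} if $F(A)=\colim_D F(D)$ for every $A$, where $D$ runs over the finitely generated $C^*$-subalgebras of $A$. The union of these subalgebras is all of $A$, with no completion needed. Hence any functor which commutes with filtering colimits of $\C$-algebras is finitary. Topological $K$-theory is finitary too.

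\begin{theorem}\label{thm:vanish}
Let $F$ be a functor from $C^*$-algebras to abelian groups. Assume the following.
\begin{itemize}
\item[(i)] $F$ is half exact.
\item[(ii)] $F$ is finitary.
\item[(iii)] $F$ vanishes on elementary algebras.
\end{itemize}
Then $F$ vanishes on all subhomogeneous algebras.
\end{theorem}
\begin{proof}
By (ii) it suffices to treat finitely generated algebras. For these, use (i), (iii) and induction on the length of the chain of Lemma \ref{lem:series}.
\end{proof}

\begin{theorem}\label{thm:kreg}
If $A$ is subhomogeneous and $V$ is a smooth affine variety over $\C$, then $A\otimes_\C\cO(V)$ is $K$-regular.
\end{theorem}
\begin{proof}
Fix $q\in\Z$ and $p\ge1$. Put $R=\cO(V)$ and
\[
F(A)=\coker\bigl(K_q(A\otimes_\C R)\to K_q(A\otimes_\C R[t_1,\dots,t_p])\bigr).
\]
This is a natural direct summand of $K_q(-\otimes_\C R[t_1,\dots,t_p])$. It is therefore half exact, finitary and matrix invariant. It vanishes on commutative algebras by Theorem \ref{thm:ctreg}, and hence on elementary ones. Now apply Theorem \ref{thm:vanish}.
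\end{proof}

\begin{theorem}\label{thm:fin}
Every subhomogeneous algebra satisfies {\rm (F)}.
\end{theorem}
\begin{proof}
Let $E(A)$ be the homotopy fiber of $K(A;\Z/m)\to K(A\otimes\cK;\Z/m)$. Each $E_q=\pi_qE$ is half exact, finitary and matrix invariant. By Theorem \ref{thm:fp}, $E_q$ vanishes on commutative algebras for $q\ge1$. By Theorem \ref{thm:vanish}, it vanishes on subhomogeneous algebras. Hence the comparison map with finite coefficients is bijective for $q\ge2$ and injective for $q=1$. It is onto for $q=1$ by the universal coefficient sequence, because \eqref{map:c} is onto in degree $1$ and bijective in degree $0$.
\end{proof}

\section{Homotopy invariance.}\label{sec:htpy}

\subsection{Germs along the interval.}

By a \emph{$C[0,1]$-algebra} we mean a $C^*$-algebra $D$ together with a unital homomorphism from $C[0,1]$ to the center of its multiplier algebra. Closed ideals and quotients of $D$ inherit this structure. For $U\subset[0,1]$ open, let $D(U)$ be the closed ideal generated by $C_0(U)D$. If $I\subset D$ is a closed ideal, then $I(U)=I\cap D(U)$, and $D(U)$ maps onto $(D/I)(U)$. Thus $D\mapsto D(U)$ is an exact functor.

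Fix $s\in[0,1]$, and let $J$ run over the closed intervals which are neighborhoods of $s$ in $[0,1]$. Put
\begin{gather*}
D_J=D/D([0,1]\setminus J),\qquad D_s=D/D([0,1]\setminus\{s\}),\\
N_J(D)=\ker(D_J\to D_s).
\end{gather*}
By the nine lemma, these functors of $D$ are exact too.

\begin{lemma}\label{lem:germ}
Let $D$ be a subhomogeneous $C[0,1]$-algebra which is finitely generated as a $C^*$-algebra, and let $q\le0$. Then the map
\[
\colim_J K_q(D_J)\to K_q(D_s)
\]
is injective.
\end{lemma}
\begin{proof}
By excision it suffices to show that $G(D)=\colim_JK_q(N_J(D))$ vanishes. The functor $G$ is half exact on $C[0,1]$-algebras. By Lemma \ref{lem:series}, it is therefore enough to show that $G$ vanishes on each $C[0,1]$-algebra of the form $C_0(W,M_j)$. The action of $C[0,1]$ on such an algebra is given by a continuous map $f:W\to[0,1]$, and
\[
N_J(C_0(W,M_j))=C_0(f^{-1}(J\setminus\{s\}),M_j).
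\]
By matrix invariance we may take $j=1$. A compact subset of $f^{-1}([0,1]\setminus\{s\})$ misses $f^{-1}(J)$ once $J$ is small. Hence the $C^*$-inductive limit of the commutative algebras $C_0(f^{-1}(J\setminus\{s\}))$ is zero. By Theorem \ref{thm:ctbu}, so is the colimit of their groups $K_q$.
\end{proof}

\subsection{The homotopy invariance theorem.}

\begin{theorem}\label{thm:htpy}
Every subhomogeneous algebra $A$ satisfies {\rm (H)}.
\end{theorem}
\begin{proof}
By split exactness we may assume that $A$ is unital. Let $q\le0$. For a closed interval $J$, call a class in $K_q(C(J,A))$ \emph{constant} if it comes from $K_q(A)$. The map in (H) is split injective, so we have to show that each $x\in K_q(C([0,1],A))$ is constant.

We first show that $x$ is constant near any given point $s$. Subtracting a constant class, we may assume that the image of $x$ under evaluation at $s$ is zero. Because $K_q$ is finitary, $x$ comes from some $y\in K_q(D)$, with $D\subset C([0,1],A)$ a finitely generated $C^*$-subalgebra. We may assume that $D$ contains the scalar functions $C[0,1]$.

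If $d\in D$ and $d(s)=0$, then $d$ is a limit of products $ud$ with $u\in C_0([0,1]\setminus\{s\})$. Hence evaluation at $s$ identifies $D_s$ with a subalgebra of $A$. The image of $y$ in $K_q(D_s)$ dies in $K_q(A)$. So it already dies in $K_q(A_1)$, for some finitely generated $C^*$-subalgebra $A_1\subset A$ containing $D_s$. Adjoin to $D$ the constant functions whose values are the generators of $A_1$. The new $D$ is still finitely generated, and now $y$ maps to zero in $K_q(D_s)$. By Lemma \ref{lem:germ}, $y$ maps to zero in $K_q(D_J)$ for some $J$. The restriction map $D\to C(J,A)$ factors through $D_J$, so $x$ vanishes on $J$.

By compactness, there is a subdivision $0=t_0<\dots<t_k=1$ such that $x$ is constant on each $[t_{i-1},t_i]$. If $a<b<e$, then $C([a,e],A)$ is the pull-back of $C([a,b],A)$ and $C([b,e],A)$ over $A$, and both evaluation maps at $b$ are split. By excision, the map
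\[
K_q(C([a,e],A))\to K_q(C([a,b],A))\oplus K_q(C([b,e],A))
\]
is injective. A class which is constant on both halves agrees on each of them with its value at $b$. It is therefore constant on $[a,e]$. Induction on $k$ finishes the proof.
\end{proof}

\subsection{Algebras of type I.}

We need the following result.

\begin{theorem}[Robert, \cite{robert}]\label{thm:robert}
A $\sigma$-unital $C^*$-algebra of finite nuclear dimension is stable if it has no nonzero unital quotient and no nonzero bounded trace.
\end{theorem}

\begin{corollary}\label{cor:typeI}
Let $A$ be separable, of type {\rm I} and of finite nuclear dimension. Assume that its finite dimensional irreducible representations have bounded dimension. Then $A$ satisfies {\rm (H)}, {\rm (R)} and {\rm (F)}.
\end{corollary}
\begin{proof}
Let $I$ be the intersection of the kernels of the finite dimensional irreducible representations of $A$. Then $A/I$ is subhomogeneous. The ideal $I$ is separable, of type I and of finite nuclear dimension, and it has no nonzero finite dimensional representation.

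A nonzero unital quotient of $I$ would have a simple unital quotient of type I, that is, a matrix algebra. A nonzero bounded trace on $I$ would give an extremal one, whose representation generates a finite factor of type I. Both are impossible, so $I$ is stable by Theorem \ref{thm:robert}. Hence $I$ satisfies (H), (R) and (F); see \cite{sw,roshan}.

Each of the three properties amounts to the vanishing of a family of half exact functors. For (H) these are the functors $K_q(C_0((0,1],-))$ with $q\le0$. For (R) and (F) they are the functors used in Theorems \ref{thm:kreg} and \ref{thm:fin}. They vanish on $I$ and on $A/I$, and therefore on $A$.
\end{proof}

\section{Von Neumann algebras.}\label{sec:vn}

\subsection{A semihereditary delooping.}

A unital ring is right \emph{regular coherent} if each finitely presented right module has a finite resolution by finitely generated projective modules.

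\begin{theorem}[Swan, \cite{swan}]\label{thm:swan}
If $R$ is right regular coherent, then $K_0(R)\to K_0(R[t])$ and $K_0(R)\to K_0(R[t,t^{-1}])$ are bijective. Thus $NK_0(R)=K_{-1}(R)=0$.
\end{theorem}

For an operator $y$, write $r(y)$ for the projection onto $(\ker y)^\perp$.

\begin{lemma}\label{lem:semih}
Let $Q$ be a von Neumann algebra and $F\subset Q$ a two-sided ideal, not necessarily closed, such that $r(y)\in F$ for all $y\in F$. Then $Q/F$ is right regular coherent.
\end{lemma}
\begin{proof}
It suffices to show that the kernel of any endomorphism of $(Q/F)^n$ is a direct summand. Indeed, every finitely presented module then has a resolution of length one by finitely generated projective modules.

Represent the endomorphism by $y\in M_n(Q)$, and put $p=1-r(y)$. Then $yp=0$. Conversely, let $v\in Q^n$ be a column with $yv\in F^n$. The columns $yv$ and $(1-p)v$ have the same kernel, which is the kernel of the element $(yv)^*(yv)$ of $F$. So $e=r((yv)^*(yv))$ belongs to $F$, and $(1-p)v=(1-p)ve\in F^n$. Hence the kernel of our endomorphism is the image of the idempotent $p$.
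\end{proof}

Now let $M$ be a von Neumann algebra, and put $Q=M\bar\otimes B(\ell^2)$. Let $e_k\in Q$ be the projection onto the first $k$ coordinates. Define
\[
F=\{y\in Q: r(y)\precsim e_k\text{ for some }k\}.
\]
We have $r(y^*)\sim r(y)$ and $r(ay)\le r(y)$. We also have $r(y+y')\le r(y)\vee r(y')$, and the supremum of two projections is subequivalent to their direct sum. Hence $F$ is a two-sided ideal, and it satisfies the hypothesis of Lemma \ref{lem:semih}.

\begin{lemma}\label{lem:deloop}
For $q\le0$ there are isomorphisms
\[
K_q(Q/F)\cong K_{q-1}(M),\qquad NK_q(Q/F)\cong NK_{q-1}(M).
\]
\end{lemma}
\begin{proof}
The ring $F$ is the filtering union of the unital rings $pQp$, where $p$ runs over the projections of $F$ with $p\ge e_1$. Each such $p$ satisfies $p\precsim e_k$ for some $k$. Hence $e_1$ generates $pQp$ as an ideal. By Morita invariance, the inclusions $M=e_1Qe_1\subset F$ and $M[t]\subset F[t]$ induce isomorphisms in $K$-theory. On the other hand, $Q$ and $Q[t]$ are infinite sum rings, so their $K$-theory vanishes \cite{wag}. The lemma follows from excision for the ideals $F\subset Q$ and $F[t]\subset Q[t]$.
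\end{proof}

\subsection{Serre's problem in two variables.}

\begin{theorem}\label{thm:vn}
Let $M$ be a von Neumann algebra. Then the groups $K_{-1}(M)$, $K_{-2}(M)$, $NK_0(M)$ and $NK_{-1}(M)$ vanish, and the maps
\[
K_0(M)\to K_0(M[x,y])\to K_0(M[\Z^2])
\]
are bijective.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:semih} to the zero ideal of $M$ and to the ideal $F\subset Q$. It shows that $M$ and $Q/F$ are right regular coherent. The four groups then vanish by Theorem \ref{thm:swan} and Lemma \ref{lem:deloop}.

Frank Quinn proved the Farrell--Jones conjecture for $\Z^2$. As explained by Jim Davis \cite{davis}, this gives, for any ring $R$, a decomposition
\[
K_0(R[\Z^2])\cong K_0(R)\oplus K_{-1}(R)^2\oplus K_{-2}(R)\oplus\bigoplus_C\bigl(NK_0(R)\oplus NK_{-1}(R)\bigr)^2.
\]
Here $C$ runs over the maximal cyclic subgroups of $\Z^2$. Hence $K_0(M)\to K_0(M[\Z^2])$ is bijective. Finally, $K_0(M[x,y])\to K_0(M[\Z^2])$ is injective, by two applications of the fundamental theorem. So both maps in the statement are bijective.
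\end{proof}

\section{The second negative $K$-group and traces.}\label{sec:image}

\subsection{Bounds for the image.}

From now on we identify $K_{-2}^{\topo}$ with $K_0$ and $K^{\topo}_{-1}$ with $K^{\topo}_1$ by Bott periodicity. The subsets $\Can(A)$ and $\Inf(A)$ of $K_0(A)$ were defined in the introduction; the isomorphisms in the definition of $\Can(A)$ are unitary isomorphisms of Hilbert modules.

\begin{theorem}\label{thm:image}
If $A$ is a unital $C^*$-algebra, then
\[
\Can(A)\subset c(K_{-2}(A))\subset\Inf(A).
\]
\end{theorem}
\begin{proof}
Let $\tau$ be a tracial state, and let $M$ be the von Neumann algebra generated by its GNS representation. The homomorphism $\tau_*:K_0(A)\to\mathbb R$ factors through $K_0(M)$. Since $K_{-2}(M)=0$ by Theorem \ref{thm:vn}, naturality gives $\tau_*\circ c=0$. This proves the second inclusion.

Next let $P$ and $P'$ be finitely generated projective Hilbert modules, $E\subset A^r$ a closed submodule, and $U:P\oplus E\to P'\oplus E$ a unitary. Put $W=P\oplus P'\oplus E$. This is a closed submodule of some $A^N$. Hence the algebra $D$ of compact operators on $W$ is a hereditary subalgebra of $M_N(A)$. It is also an ideal in the algebra $\cL$ of adjointable operators on $W$.

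Extend $U$ by zero on $P'$ to a partial isometry $T\in\cL$. Then $1-T^*T$ and $1-TT^*$ are the projections onto $P'$ and $P$, and both belong to $D$. Thus $T$ defines a unitary of $\cL/D$. The topological boundary map sends its class to $\pm([P]-[P'])\in K_0(D)$. By Lemma \ref{lem:minus1}, the class of this unitary is $c(y)$ for some $y\in K_{-1}(\cL/D)$. Let $x$ be the image of $y$ under the composite
\[
K_{-1}(\cL/D)\overset{\partial}{\longrightarrow}K_{-2}(D)\to K_{-2}(M_N(A))\cong K_{-2}(A).
\]
Since $c$ is natural and commutes with boundary maps, $c(x)=\pm([P]-[P'])$. This proves the first inclusion.
\end{proof}

\subsection{Simple $\cZ$-stable algebras.}

We write $\cZ$ for the Jiang--Su algebra and $\precsim$ for Cuntz subequivalence of positive elements. For a trace $\tau$ we put $d_\tau(a)=\lim_n\tau(a^{1/n})$.

\begin{theorem}\label{thm:zstable}
Let $A$ be a simple, unital, finite, exact $C^*$-algebra such that $A\cong A\otimes\cZ$. Then $\Can(A)=c(K_{-2}(A))=\Inf(A)$.
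\end{theorem}
\begin{proof}
We use two results. First, by Mikael R\o rdam \cite{rordam}, $A$ has stable rank one and strict comparison. The latter means that positive matrices satisfy $b\precsim b'$ whenever $d_\tau(b)<d_\tau(b')$ for all tracial states $\tau$. Second, by Coward, Elliott and Ivanescu \cite{cei}, over an algebra of stable rank one, Cuntz equivalent positive matrices generate isomorphic Hilbert modules.

By Theorem \ref{thm:image} it suffices to show that $\Inf(A)\subset\Can(A)$. Let $p$ and $p'$ be projections in matrix algebras over $A$, with $\tau(p)=\tau(p')$ for all $\tau$. Since $A$ is infinite dimensional, it contains a positive element $a$ whose spectrum accumulates at $0$. Since $A$ is simple, each $\tau$ is faithful. Hence $d_\tau((a-\epsilon)_+)<d_\tau(a)$ for all $\epsilon>0$. For $0<\epsilon<1$ we obtain
\[
d_\tau\bigl(((p\oplus a)-\epsilon)_+\bigr)=\tau(p)+d_\tau((a-\epsilon)_+)<d_\tau(p'\oplus a).
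\]
By strict comparison, $((p\oplus a)-\epsilon)_+\precsim p'\oplus a$. Letting $\epsilon$ tend to zero gives $p\oplus a\precsim p'\oplus a$, and the reverse relation holds by symmetry. Let $P$ and $P'$ be the ranges of $p$ and $p'$, and let $E=\overline{aA}$. Then $P\oplus E\cong P'\oplus E$, so $[p]-[p']\in\Can(A)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:zstable} applies to every infinite dimensional simple unital AF algebra. If such an algebra has nonzero infinitesimals, then its $K_{-2}$ is nonzero, while $K_{-2}$ vanishes on each of its finite dimensional subalgebras. Thus the continuity asserted in Theorem \ref{thm:ctbu} fails already for $K_{-2}$ of AF algebras. Aoki \cite{aoki2} found examples of discontinuity among commutative Banach algebras.
\end{remark}

\end{document}
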